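\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}
\def\B{\mathcal B}\def\G{\mathcal G}\def\M{\mathcal M}
\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\PU{\mathrm{PU}}
\def\Sp{\mathrm{Sp}}\def\Spin{\mathrm{Spin}}
\def\Ad{\operatorname{Ad}}\def\Sq{\operatorname{Sq}}\def\ind{\operatorname{ind}}
\def\al{\alpha}\def\ep{\epsilon}\def\Ga{\Gamma}\def\Om{\Omega}

\begin{document}
\title{Exact criteria for orientability of moduli spaces of connections on spin 8-manifolds}
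\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a principal $G$-bundle over a compact spin 8-manifold $X$, and $\B_P$ its moduli space of connections. Cao, Gross and Joyce stated that $\B_P$ is always orientable for $G=\U(m)$ or $\SU(m)$. Joyce and Upmeier disproved this, and repaired it under the hypothesis that $\int_X\bar\al\cup\Sq^2\bar\al=0$ for all $\al\in H^3(X,\Z)$. We give a necessary and sufficient condition, for every $X$, every $m$ and every $P$. For $m\ge4$ the integral need only vanish when $\al\cup\al=0$, which is strictly weaker. In ranks 2 and 3 the answer depends on the bundle.

We then solve the same problem for every compact connected Lie group $G$, provided $G$ is simply-connected or $H^1(X,\Z_2)=0$. This covers all such bundles on compact manifolds with holonomy $\Spin(7)$. We deduce orientability of moduli spaces of $\Spin(7)$-instantons, and of coherent sheaves on Calabi--Yau 4-folds, under weaker hypotheses than before.
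\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact, connected, spin Riemannian 8-manifold without boundary, $G$ is a compact connected Lie group, and $P\to X$ is a principal $G$-bundle. Coupling the positive Dirac operator $\slashed D_+$ to $\Ad(P)$ gives a family of real elliptic operators over the moduli stack $\B_P$ of connections on $P$. One calls $\B_P$ \emph{orientable} if the determinant line bundle of this family is trivial. Orientations of $\B_P$ supply the signs needed to count $\Spin(7)$-instantons, and coherent sheaves on Calabi--Yau 4-folds.

The corresponding question on 4-manifolds was settled by Donaldson \cite{Dona}. In dimension 8, Cao and Leung \cite{CaLe} proved orientability for $G=\U(m)$ when $H_{\rm odd}(X,\Z)=0$, and Mu\~noz and Shahbazi \cite{MuSh} for $G=\SU(m)$ when $\mathrm{Hom}(H^3(X,\Z),\Z_2)=0$. Cao, Gross and Joyce \cite[Th.~1.11]{CGJ} asserted it for these groups on every $X$. Joyce and Upmeier \cite{JoUp} showed that it fails on $X=\SU(3)$, and proved it under the condition
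\begin{itemize}
\item[$(*)$] $q(\al):=\int_X\bar\al\cup\Sq^2\bar\al\in\Z_2$ vanishes for all $\al\in H^3(X,\Z)$.
\end{itemize}
Here a bar denotes reduction mod 2. Their theorem also covers $\Spin(2m)$, $G_2$, $E_6$, $E_7$ and $E_8$, and for $E_8$ they show that $(*)$ is necessary \cite[Th.~1.3, Rem.~1.4]{JoUp}. For general $G$ they reformulate orientability in terms of which spin bordism classes of $BG$ can be represented on $X\times S^1$. The erratum to \cite{CGJ} leaves open whether $(*)$ is necessary for unitary groups. Karpov's recent existence theorem for orientations on noncompact Calabi--Yau 4-folds \cite[Th.~1.1]{Karp} assumes the compactly-supported form of $(*)$.

Our first result, Theorem \ref{thmA}, decides orientability for each individual $\U(m)$- or $\SU(m)$-bundle on each $X$. For $m\ge4$ the exact condition is
\begin{itemize}
\item[$(**)$] $q(\al)=0$ for all $\al\in H^3(X,\Z)$ with $\al^2=0$ in $H^6(X,\Z)$.
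\end{itemize}
The manifold $G_2/\SO(4)$ satisfies $(**)$ but not $(*)$. The bound $m\ge4$ is sharp: in rank 3 the criterion involves the Chern classes of $P$, and for $\U(2)$ it depends on more than the K-theory class of $P$.

Our second result, Theorem \ref{thmB}, does the same for arbitrary $G$, if $G$ is simply-connected or $H^1(X,\Z_2)=0$. For groups that are not simply-connected, $q$ acquires a correction term from a characteristic class of degree 5.

We fix notation in \S\ref{s11}--\S\ref{s12}, state the theorems in \S\ref{s13}, and give examples in \S\ref{s14}. The two proofs occupy \S\ref{s2} and \S\ref{s3}. They do not use the orientability theorems of \cite{CGJ,JoUp}.

\subsection{Orientations and monodromy}\label{s11}

See Joyce, Tanaka and Upmeier \cite{JTU} for the general theory. We write $\Z_2$ additively.

\begin{dfn}\label{defep}
Let $g$ be an automorphism of a real vector bundle $V\to X$, with mapping torus $V_g\to X\times S^1$. It has a class
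\[
[V,g]=[V_g]-[V]\in KO^0(X\times S^1,X\times\{1\})=KO^{-1}(X).
\]
Twisting $\slashed D_+$ by $V_g$ gives a family of real elliptic operators over $S^1$. Put $\ep(V,g)=0$ if its determinant line bundle is trivial, and $\ep(V,g)=1$ otherwise. We use two standard facts.
\begin{itemize}
\item[(i)] $\ep$ is homotopy invariant, and additive under direct sum and composition. It vanishes if $g=1$, or if $g$ preserves a complex structure on $V$.
\item[(ii)] By the real families index theorem \cite[V]{AtSi}, $\ep(V,g)$ is the image of $[V,g]$ under the Gysin map $KO^{-1}(X)\to KO^{-9}(*)=\Z_2$. So it is a spin bordism invariant. It is also \emph{local}: if $g=1$ outside a compact subset of an open set $U$, it depends only on the data over $U$. On $S^8$ it is the isomorphism $\pi_8(\mathrm O)\cong\Z_2$.
\end{itemize}
For $g$ in the gauge group $\G_P$, put $\ep_P(g)=\ep(\Ad(P),g)$. Since $\pi_1(\B_P)=\pi_0(\G_P)$, the space $\B_P$ is orientable if and only if $\ep_P\equiv0$.
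\end{dfn}

\subsection{The invariants in the criteria}\label{s12}

As $X$ is spin, $\Sq^2$ vanishes on $H^6(X,\Z_2)$. The Cartan formula then shows that $q:H^3(X,\Z)\to\Z_2$ is additive.

\begin{dfn}\label{defK}
Let $t$ generate $H^1(S^1,\Z)$. For $x\in K^{-1}(X)\subset K^0(X\times S^1)$ define $x_k\in H^k(X,\Z)$ by the total Chern class
\[
c(x)=1+(x_1+x_3+x_5+x_7)t.
\]
The $x_k$ are additive in $x$, and Wu's formula for $\Sq^2\bar c_2$ gives $\bar x_5=\Sq^2\bar x_3$. Suppose $x=[F,g]=[F_g]-[F]$ for an automorphism $g$ of a complex bundle $F$ with Chern classes $c_i$. Then
\begin{equation}\label{chern}
\begin{split}
c_3(F_g)&=c_3+(x_5+c_1x_3+c_2x_1)t,\\
c_4(F_g)&=c_4+(x_7+c_1x_5+c_2x_3+c_3x_1)t.
\end{split}
\end{equation}

Lemma \ref{lemK} will show that each $\al\in H^3(X,\Z)$ with $\al^2=0$ equals $x_3$ for some $x$, and that
\[
\Phi(\al):=\bar x_7\in H^7(X,\Z_2)
\]
depends only on $\al$. It also shows that
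\begin{equation}\label{Phi}
\textstyle\int_X\bar v\,\Phi(\al)=\frac14\int_Xv\,\al\,p_1(X)\bmod 2\qquad\text{for }v\in H^1(X,\Z).
\end{equation}
This determines $\Phi$ when $H_1(X,\Z)$ has no 2-torsion.
\end{dfn}

\begin{dfn}\label{deftheta}
Let $\Ga$ be a compact, simple, simply-connected Lie group. Its centre $\Pi$ is cyclic or $\Z_2^2$. Let $Q\to X$ be a principal $\Ga/\Pi$-bundle, and $w(Q)\in H^2(X,\Pi)$ the obstruction to lifting it to $\Ga$. If $\Pi$ is cyclic, let $h(Q)\in H^3(X,\Z)$ be the Bockstein of $w(Q)$. Define $\theta(Q)\in H^5(X,\Z_2)$ by
\[
\theta(Q)=\begin{cases}\Sq^2\overline{h(Q)},&\Pi\text{ cyclic},\\
b_1\Sq^1b_1+b_2\Sq^1b_2+b_1\Sq^1b_2,&\Pi=\Z_2^2,\ w(Q)=(b_1,b_2).\end{cases}
\]
Any choice of generators of $\Pi$ may be used. For $\al\in H^3(X,\Z)$ set
\[
\textstyle q_Q(\al)=\int_X\bar\al\cup\bigl(\Sq^2\bar\al+\theta(Q)\bigr).
\]
Thus $q_Q=q$ if $Q$ lifts to $\Ga$.
\end{dfn}

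\begin{dfn}\label{defZ}
Take $\Ga=\Sp(r)$ with $r\ge2$. A \emph{$Q$-adapted 5-fold} is a compact 5-submanifold $Z\subset X$, together with a reduction of $Q|_Z$ to $(\Sp(1)\times\Sp(r-1))/{\pm1}$ and an isomorphism of the associated $\mathfrak{sp}(1)$-bundle with the normal bundle $\nu$ of $Z$.

Locally the reduction gives quaternionic bundles $S,W$ of ranks $1,r-1$, and $S$ is a spinor bundle for $\nu$. With the spin structure of $X$ this gives a local spinor bundle $\Delta_Z$ for $Z$, also quaternionic. The transition functions of $S,W,\Delta_Z$ fail the cocycle condition by the same signs. So $\Delta_Z\otimes_\H W$ is a globally defined real bundle. It carries a real skew-adjoint Dirac operator, and we write $\ind_2(Z)\in\Z_2$ for the dimension of its kernel mod 2.

If $Q$ comes from a quaternionic vector bundle $F$, then $Z$ is spin, and $\ind_2(Z)$ is the Gysin image of $[F|_Z]-[S]\in KSp(Z)=KO^{-4}(Z)$ in $KO^{-9}(*)$.
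\end{dfn}

\subsection{The main results}\label{s13}

\begin{thm}\label{thmA}
Let $P\to X$ be a principal $G$-bundle for $G=\U(m)$ or $\SU(m)$, with Chern classes $c_i$.
\begin{itemize}
\item[\bf(a)] If $m\ge4$, then $\B_P$ is orientable if and only if $X$ satisfies $(**)$.
\item[\bf(b)] If $m=3$, then $\B_P$ is orientable if and only if $q(\al)=0$ for all $\al\in H^3(X,\Z)$ such that $\al^2=0$ and
\begin{equation}\label{rank3}
\Phi(\al)=(\bar c_1^2+\bar c_2)\bar\al+\bar c_3\bar u
\end{equation}
for some $u\in H^1(X,\Z)$. For $G=\SU(3)$ we require $u=0$. If $H^1(X,\Z_2)=0$, this condition is $(**)$.
\item[\bf(c)] If $G=\U(2)$, then $\B_P$ is orientable if and only if $q(\al)=0$ for all $\al\in H^3(X,\Z)$ such that
\begin{equation}\label{rank2}
\Sq^2\bar\al=\bar c_1\bar\al+\bar c_2\bar u
\end{equation}
for some $u\in H^1(X,\Z)$ for which $\Ad(P)$ has a real line subbundle with $w_1=\bar u$.
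\item[\bf(d)] If $G=\SU(2)$ or $\U(1)$, then $\B_P$ is orientable.
\end{itemize}
\end{thm}

For general $G$, the adjoint group $G/Z(G)$ is a product of groups $\Ga/\Pi$ as in Definition \ref{deftheta}. We call the associated $\Ga/\Pi$-bundles $Q$ the \emph{simple factors} of $P$, and label them by the Dynkin type of $\Ga$, with $B_2=C_2$ and $D_3=A_3$.

\begin{thm}\label{thmB}
Let $G$ be a compact connected Lie group and $P\to X$ a principal $G$-bundle. Suppose that $G$ is simply-connected or that $H^1(X,\Z_2)=0$. Then $\B_P$ is orientable if and only if every simple factor $Q$ of $P$ satisfies the condition for its type below.
\begin{itemize}
\item[\bf(a)] Type $A_1$: no condition.
\item[\bf(b)] Type $A_r$, $r\ge2$: $q_Q(\al)=0$ for all $\al\in H^3(X,\Z)$ with $\al^2=h(Q)\al$. The one exception is $r=2$ with $H^1(X,\Z_2)\ne0$. Then $Q$ comes from an $\SU(3)$-bundle, and the condition is that of Theorem\/ {\rm\ref{thmA}(b)}.
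\item[\bf(c)] Types $D_r$ with $r\ge4$, $E_6$, $E_7$, $E_8$ and $G_2$: $q_Q(\al)=0$ for all $\al\in H^3(X,\Z)$.
\item[\bf(d)] Type $C_r$, $r\ge2$: $\ind_2(Z)=0$ for every $Q$-adapted $5$-fold $Z$.
\item[\bf(e)] Types $B_r$ with $r\ge3$, and $F_4$: no such factor may occur.
\end{itemize}
\end{thm}

In particular, $(*)$ is the exact condition for each single bundle with group $\Spin(2r)$ for $r\ge4$, $G_2$, $E_6$, $E_7$ or $E_8$.

\begin{cor}
{\bf(a)} Let $X$ be a compact\/ $\Spin(7)$-manifold. The moduli space $\M_P^{\Spin(7)}$ of irreducible $\Spin(7)$-instantons on $P$ is orientable whenever Theorem\/ {\rm\ref{thmA}} or\/ {\rm\ref{thmB}} shows that $\B_P$ is. If $X$ has holonomy $\Spin(7)$, this holds for all $P$ when $G$ is $\SU(2)$, $\SO(3)$, $\U(2)$ or $\SO(4)$.

{\bf(b)} Let $X$ be a projective Calabi--Yau $4$-fold satisfying $(**)$, for example one with $b_3(X)=0$. Then the moduli stack of objects in $D^b\mathrm{coh}(X)$ is orientable.
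\end{cor}

\begin{proof}
Orientations of $\B_P$ induce orientations of $\M_P^{\Spin(7)}$ by \cite[\S1.3]{CGJ}, and compact manifolds with holonomy $\Spin(7)$ are simply-connected \cite[\S10.6]{Joyc}. This gives (a). By \cite[Th.~1.15(b) and \S2.1]{CGJ}, which the erratum does not affect, the stack in (b) is orientable if $\B_{X\times\U(4)}$ is. Finally, if $b_3(X)=0$ and $\al^2=0$, then $\al=x_3$ is torsion, so $q(\al)\equiv\int_Xx_3x_5=0$.
\end{proof}

\begin{rem}
{\bf(i)} Some parts of the theorems are included for completeness. Besides the results quoted above, \cite{JoUp} computes the bordism groups relevant to $\SU(2)$, and gives non-orientable examples in types $B$, $C$ and $F_4$. Theorem \ref{thmB}(e) is the global anomaly found by Garc\'\i a-Etxebarria, Hayashi, Ohmori, Tachikawa and Yonekura \cite{GHOTY}. They also detect an anomaly for $\Sp(r)$ on an instanton background, a model for the localization in (d).

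{\bf(ii)} When $\pi_1(G)\ne0$ and $H^1(X,\Z_2)\ne0$, there can be gauge transformations no odd power of which lifts to the universal cover of $G$. We treat these only for $G=\U(m)$. Note also that a non-orientable $\B_P$ may contain an orientable instanton moduli space.
\end{rem}

\subsection{Examples}\label{s14}

\begin{ex}[$(*)$ is not necessary]
Let $X=G_2/\SO(4)$. It is simply-connected with $\pi_2=\Z_2$ and $b_3=0$, so $H^3(X,\Z)=\Z_2$. By \cite[\S17]{BoHi},
\[
H^*(X,\Z_2)=\Z_2[u_2,u_3]/(u_2^3+u_3^2,\ u_2^2u_3),
\]
where $u_2,u_3$ are Stiefel--Whitney classes of the $\SO(4)$-bundle $G_2\to X$. Thus $\Sq^1u_2=u_3$ and $\Sq^2u_3=u_2u_3$. As $\Sq^2(u_3^2)=0$, the manifold is spin. The nonzero class $\al\in H^3(X,\Z)$ reduces to $u_3$, so $\al^2\ne0$ and $q(\al)=\int_Xu_2u_3^2=1$.

Hence $(*)$ fails and $(**)$ holds. All unitary bundles on $X$ have $\B_P$ orientable. For an $\SO(2r)$-bundle with $r\ge4$, Theorem \ref{thmB}(c) shows that $\B_P$ is orientable if and only if $w_2(P)\ne0$.
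\end{ex}

\begin{ex}[the bound $m\ge4$ is sharp]\label{exU}
Let $X_1\to S^4$ be the bundle, with fibre $\U(2)$, of unitary automorphisms of the rank 2 bundle with $c_2=1$. Its tangent bundle is pulled back from $S^4$, so $X_1$ is spin. The pullback $F$ of the rank 2 bundle has a tautological automorphism $\tau$. Put $x=[F,\tau]$, $u=x_1$, $a=x_3$ and $s=c_2(F)$.

By Leray--Hirsch, $H^*(X_1,\Z)=\Lambda[u,a]\otimes\Z[s]/(s^2)$. As $F_\tau$ has rank 2, \eqref{chern} gives $x_5=-su$ and $x_7=-sa$. So $q(a)=1$ and $\Phi(a)=\bar s\bar a$. Therefore no bundle of rank at least 4 has $\B_P$ orientable. A rank 3 bundle with $c_2=ks+l\,ua$ has $\B_P$ orientable if and only if $k$ is even. Also $\B_P$ is not orientable for the $\U(2)$-bundle $F$, since $\ep_P(\tau)=q(a)$ by Proposition \ref{propU}.
\end{ex}

The next two examples explain why Theorems \ref{thmA}(c) and \ref{thmB}(d) are not purely cohomological. Let $F_5\to S^5$ be the nontrivial quaternionic line bundle. It generates $\widetilde{KSp}(S^5)=\Z_2$, and multiplication by $\eta$ maps this group isomorphically to $\widetilde{KSp}(S^6)$.

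\begin{ex}
Choose a circle in $X_1$ generating $\pi_1(X_1)=\Z$, and trivialize $F$ on a neighbourhood $S^1\times D^7$. Replace this neighbourhood by $S^1\times((S^5\times S^2)\setminus D^7)$. We obtain a spin manifold $X_2$ with $\pi_1(X_2)=\Z$ and a degree one map $\rho:X_2\to X_1$. Let $F'\to X_2$ be $F$ on the old part and the pullback of $F_5$ on the new part. As $\widetilde K^0(S^5)=0$, the $\U(2)$-bundles $F'$ and $\rho^*F$ have the same class in $K^0(X_2)$.

Since $q(\rho^*a)=1$, the moduli space for $\rho^*F$ is not orientable. Suppose $\Ad(F')$ had a nontrivial line subbundle $\ell$. On $S^1\times S^5$ we have $\Ad(F')\cong\mathrm{End}_\H(F_5)$, so $F_5\otimes_\R\ell\cong F_5$ there. This is impossible, as $([\ell]-1)[F_5]$ has nonzero component in $\widetilde{KSp}(S^6)$. So only $\bar u=0$ occurs in \eqref{rank2}. As $c_1=0$, the moduli space for $F'$ is orientable.
\end{ex}

\begin{ex}
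Consider the trivial $\Sp(r)$-bundle, $r\ge2$, on $S^3\times S^5$ and on the sphere bundle $X_3$ of $\R\oplus\mathfrak{sp}(F_5)\to S^5$. Both manifolds are stably parallelizable, with the same cohomology ring and trivial Steenrod operations.

As $\pi_8(\Sp(r))=0$, the group $[S^3\times S^5,\Sp(r)]$ is generated by maps into $\Sp(1)$. The complement of $\mathfrak{sp}(1)$ in $\mathfrak{sp}(r)$ is a sum of trivial and complex representations. So on $S^3\times S^5$ the space $\B_P$ is orientable, by Theorem \ref{thmA}(d). In $X_3$ the obvious section $Z=S^5$, with an embedding $F_5\subset\underline\H^r$, is an adapted 5-fold with $\ind_2(Z)=1$. So on $X_3$ it is not.
\end{ex}

\section{Proof of Theorem \ref{thmA}}\label{s2}

The proof has four steps.
\smallskip

\noindent{\bf Step 1.} Express the monodromy as the parity of the degree of a complex determinant line bundle on a 2-torus.

\noindent{\bf Step 2.} Evaluate this degree, to get $\ep_P(g)=q(x_3)$ for $x=[F,g]$.

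\noindent{\bf Step 3.} Find the possible classes $x_k$ for $x\in K^{-1}(X)$.

\noindent{\bf Step 4.} Decide which of them come from gauge transformations of $P$.

\subsection{Step 1: A determinant line bundle on the torus}

We allow projective bundles here, for use in \S\ref{s3}. Let $A\to X$ be the bundle of $m\times m$ complex matrix algebras associated to a principal $\PU(m)$-bundle, $\mathfrak u(A)$ its skew-Hermitian part, and $g$ a unitary section of $A$. Define a complex vector bundle $\tilde A\to X\times T^2$ as the quotient of $A\times\R^2$ by
\[
(a,s_1+1,s_2)\sim(ga,s_1,s_2),\qquad(a,s_1,s_2+1)\sim(ag^{-1},s_1,s_2).
\]
Let $L\to T^2$ be the complex determinant line bundle of $\slashed D_+$ twisted by $\tilde A$. The next argument is a geometric relative of the quadratic operation $K^{-1}\to KO^0$ used by Bousfield \cite{Bous}.

\begin{prop}\label{proptorus}
We have $\ep(\mathfrak u(A),\Ad g)\equiv\deg L\bmod2$.
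\end{prop}

\begin{proof}
The map $(a,s_1,s_2)\mapsto(-a^*,s_2,s_1)$ descends to an antilinear involution of $\tilde A$, covering the exchange of the two circles. Choose an invariant connection on $\tilde A$. As $\slashed D_+$ is real, we get an antilinear involution of $L$. Over the diagonal $\Delta\subset T^2$, the fixed subbundle of $\tilde A$ is the mapping torus of $\Ad g$ on $\mathfrak u(A)$. So the fixed subbundle $L^\R\subset L|_\Delta$ is the real line bundle defining $\ep$.

It remains to recall the classical congruence $\deg L\equiv w_1(L^\R)[\Delta]$. Take a section of $L^\R$ with $k$ transverse zeros, so that $k\equiv w_1(L^\R)[\Delta]$. Extend it to an invariant section of $L$ near $\Delta$, modelled at each zero on $z\mapsto z$ with both involutions complex conjugation. The involution of $T^2\setminus\Delta$ is free, so we can extend further to an invariant section over $T^2$ transverse to zero. Its remaining zeros come in pairs, and $\deg L\equiv k$.
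\end{proof}

\begin{cor}\label{corA1}
Let $Q\to X$ be a principal\/ $\SO(3)$-bundle, and $g$ a section of the bundle of groups $Q\times_{\SO(3)}\SU(2)$. Then $\ep(\Ad(Q),\Ad g)=0$.
\end{cor}

\begin{proof}
Here $m=2$, and $A$ is the complexification of the bundle of quaternions $\R\oplus\Ad(Q)$. Left and right multiplication by $g$ preserve this real subbundle. Thus $\tilde A$, and hence $L$, is the complexification of a real bundle, and $\deg L=0$.
\end{proof}

This proves Theorem \ref{thmA}(d), as the case $\U(1)$ is trivial.

\subsection{Step 2: The monodromy formula}

\begin{prop}\label{propU}
Let $P$ be a principal\/ $\U(m)$- or\/ $\SU(m)$-bundle, with complex vector bundle $F$. For $g\in\G_P$ and $x=[F,g]$ we have $\ep_P(g)=q(x_3)$.
\end{prop}

\begin{proof}
Let $\mathrm{pr}_1,\mathrm{pr}_2:X\times T^2\to X\times S^1$ be the projections. For $x,y\in K^{-1}(X)$, let $\chi(x,y)\in\Z$ be the degree on $T^2$ of the index of $\slashed D_+$ twisted by $\mathrm{pr}_1^*x\otimes\mathrm{pr}_2^*y^\vee$. We have $\tilde A=\mathrm{pr}_1^*F_g\otimes\mathrm{pr}_2^*F_g^\vee$ and $[F_g]=[F]+x$. Families pulled back from a circle have degree zero, so $\deg L=\chi(x,x)$.

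As $t^2=0$, Newton's formulae give $\mathrm{ch}(x)=\sum_j\frac{(-1)^j}{j!}x_{2j+1}t$ and $\mathrm{ch}(y^\vee)=-\sum_k\frac1{k!}y_{2k+1}t$. For a suitable orientation of $T^2$, the families index theorem \cite[IV]{AtSi} yields
\begin{equation}\label{chi}
\chi(x,y)=\sum_{j,k\ge0}\frac{(-1)^j}{j!\,k!}\int_Xx_{2j+1}\,y_{2k+1}\,\hat A(X).
\end{equation}
Only terms with $j+k$ odd contribute. Hence the integral bilinear form $\chi$ is symmetric, and $x\mapsto\chi(x,x)\bmod2$ is additive.

For $u\in H^1(X,\Z)$, let $\lambda(u)\in K^{-1}(X)$ be the line bundle with first Chern class $ut$, minus 1. Its only nonzero class is $\lambda(u)_1=u$, so $\chi(\lambda(u),\lambda(u))=0$. We may therefore replace $x$ by $x-\lambda(x_1)$ and assume $x_1=0$. Then \eqref{chi} reads $\chi(x,x)=-\int_Xx_3x_5$, which reduces to $q(x_3)$. Now apply Proposition \ref{proptorus}.
\end{proof}

\subsection{Step 3: Chern classes of elements of $K^{-1}(X)$}

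We first note that
\begin{equation}\label{sq5}
\Sq^2\bar y=0\qquad\text{for all }y\in H^5(X,\Z).
\end{equation}
Indeed, $v\Sq^2\bar y=\Sq^2(v\bar y)=0$ for all $v\in H^1(X,\Z_2)$, and Poincar\'e duality applies.

\begin{lem}\label{lemK}
{\bf(a)} Given $u\in H^1(X,\Z)$ and $\al\in H^3(X,\Z)$, there is $x\in K^{-1}(X)$ with $x_1=u$ and $x_3=\al$ if and only if $\al^2=0$.

{\bf(b)} If $x_3=0$ then $\bar x_7=0$. So $\Phi$ is well defined. It satisfies \eqref{Phi}.

{\bf(c)} For each $y\in H^7(X,\Z)$ there is $x$ with $x_1=x_3=x_5=0$ and $x_7=6y$.
\end{lem}

\begin{proof}
Using $\lambda$ we may assume $x_1=0$ throughout, so that $x$ is a map $X\to\SU$. By Bott's theorem, $x_3$ takes the value $\pm1$ on a generator of $\pi_3(\SU)$, and $x_7$ takes the value $\pm6$ on a generator of $\pi_7(\SU)$.

For (a), the classes $x_3$ are thus the permanent cycles in $H^3(X,\Z)$ of the Atiyah--Hirzebruch spectral sequence. We have $d_3\al=\Sq^3_\Z\al=\al^2$. The only other possible differential lands in degree 8. All differentials are torsion and $H^8(X,\Z)=\Z$, so it vanishes.

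For (b), if $x_3=0$ then $x$ lifts to the 4-connected cover $\SU\langle5\rangle$. In the fibration $\SU\langle7\rangle\to\SU\langle5\rangle\to K(\Z,5)$, the universal class $\bar x_7$ restricts to zero on the fibre, as 6 is even. By the Serre exact sequence it comes from $H^7(K(\Z,5),\Z_2)$, which is spanned by $\Sq^2$ of the fundamental class. So $\bar x_7=0$ on $X$ by \eqref{sq5}. Equation \eqref{Phi} follows from the integrality of
\[
\textstyle\chi(\lambda(v),x)=\frac16\int_Xvx_7-\frac1{24}\int_Xvx_3\,p_1(X).
\]

For (c), $y$ is dual to an embedded oriented 1-manifold, whose normal bundle is trivial. So $y$ is the pullback of a generator under a map $X\to S^7$. Compose this map with a generator of $\pi_7(\SU)$.
\end{proof}

\subsection{Step 4: Gauge transformations in each rank}

A class $x\in K^{-1}(X)$ equals $[F,g]$ for a unitary automorphism $g$ exactly when the map $X\times S^1\to B\U$ classifying $[F]+x$ lifts to $B\U(m)$, extending the lift $F$ over $X\times\{1\}$. The obstructions lie in $H^k(X,\pi_k(\U/\U(m)))$. We can take $\det g=1$ if and only if in addition $x_1=0$, since then $\det g=e^{if}$ for a real function $f$, and we may use $e^{-if/m}g$.

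\begin{proof}[Proof of Theorem \ref{thmA}(a)]
The space $\U/\U(m)$ is $2m$-connected, so there are no obstructions for $m\ge4$. Apply Proposition \ref{propU} and Lemma \ref{lemK}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
The 9-skeleton of $\U/\U(3)$ is $\Sigma(\mathbb{CP}^4/\mathbb{CP}^2)=S^7\cup_\eta e^9$, so $\pi_7=\Z$ and $\pi_8=0$. The only obstruction is therefore $c_4([F]+x)$. By \eqref{chern}, $x$ is realized if and only if
\begin{equation}\label{c4}
x_7+c_1x_5+c_2x_3+c_3x_1=0.
\end{equation}
Applying \eqref{sq5} to $c_1x_3$ gives $\bar c_1\bar x_5=\bar c_1^2\bar x_3$. So \eqref{c4} reduces mod 2 to \eqref{rank3}, with $\al=x_3$ and $u=x_1$. By Proposition \ref{propU} the criterion is sufficient.

Conversely, let $\al,u$ satisfy $\al^2=0$ and \eqref{rank3}. Choose $x$ with $x_1=u$ and $x_3=\al$. The left side of \eqref{c4} is then $2y$ for some $y$. Let $x'$ be the class given by Lemma \ref{lemK}(c) for this $y$. Then $3x-x'$ satisfies \eqref{c4}, so it comes from some $g\in\G_P$, and $\ep_P(g)=q(3\al)=q(\al)$.

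If $H^1(X,\Z_2)=0$ then $H^7(X,\Z_2)=0$, and \eqref{rank3} is vacuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(c)]
Represent $u\in H^1(X,\Z)$ by $f:X\to\U(1)$. Up to sign, $x_1$ is the homotopy class of $\det g$, and if $\det g$ is homotopic to $f$ we can multiply $g$ by a scalar function to make $\det g=f$. The real lines $\R\sqrt{f(p)}\subset\C$ form a line bundle $\ell$ with $w_1(\ell)=\bar u$. As $\SU(F)$ is the unit sphere bundle of $\R\oplus\mathfrak{su}(F)\cong\Ad(P)$, the unitary maps with determinant $f$ form the unit sphere bundle of $\ell\otimes\Ad(P)$. Hence $u$ occurs as $x_1$ for some $g\in\G_P$ if and only if $\ell$ embeds in $\Ad(P)$.

For any $g\in\G_P$ we have $c_3(F_g)=0$, so by \eqref{chern} the pair $(x_3,x_1)$ satisfies \eqref{rank2}. The criterion is therefore sufficient. Conversely, let $(\al,u)$ be as in the theorem, and choose $g$ with $x_1=u$. Then $\delta=\al-x_3$ satisfies $\Sq^2\bar\delta=\bar c_1\bar\delta$. So $q(\delta)\equiv\int_Xc_1\delta^2=0$, because $2\delta^2=0$. Thus $\ep_P(g)=q(x_3)=q(\al)$.
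\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s3}

The proof has five steps.
\smallskip

\noindent{\bf Step 1.} Reduce to a single simple factor, and deduce (a).

\noindent{\bf Step 2.} Treat gauge transformations supported in a ball, and deduce (e).

\noindent{\bf Step 3.} For the types in (b) and (c), show that the monodromy of $g$ is $q_Q(\al(g))$ for a class $\al(g)\in H^3(X,\Z)$.

\noindent{\bf Step 4.} Find which classes $\al(g)$ occur, and deduce (b) and (c).

\noindent{\bf Step 5.} In type $C_r$, localize the monodromy on a 5-fold, and deduce (d).
\smallskip

We use the standard homotopy and homology groups of Lie groups, see \cite{Mimu}. In particular:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
&\SU(3)&\SU(m),\ m\ge4&\Spin(2r),\ r\ge4&G_2&E_6,E_7,E_8\\\hline
\pi_4&0&0&0&0&0\\
\pi_5&\Z&\Z&0&0&0\\
\pi_6&\Z_6&0&0&\Z_3&0\\
\pi_7&0&\Z&\Z\text{ or }\Z^2&0&0
\end{array}
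\end{equation}

\subsection{Step 1: Reduction to simple factors}

For $\Ga,\Pi,Q$ as in Definition \ref{deftheta}, let $\tilde\G_Q$ be the group of sections of $Q\times_{\Ga/\Pi}\Ga$, formed using conjugation. For $g\in\tilde\G_Q$ put $\ep_Q(g)=\ep(\Ad(Q),\Ad g)$.

The universal cover of $G$ is $\tilde G=\R^k\times\prod_i\Ga_i$. The obstruction to lifting $g\in\G_P$ to a section of $P\times_G\tilde G$ is a homomorphism $\G_P\to H^1(X,\pi_1(G))$. Under our hypotheses the target is finite of odd order. So an odd power of $g$, which has the same monodromy as $g$, lifts.

A section of $P\times_G\tilde G$ consists of a function $X\to\R^k$ and arbitrary elements $g_i\in\tilde\G_{Q_i}$, where the $Q_i$ are the simple factors. Its monodromy is $\sum_i\ep_{Q_i}(g_i)$. Hence \emph{$\B_P$ is orientable if and only if $\ep_Q$ vanishes on $\tilde\G_Q$ for every simple factor $Q$.} In type $A_1$ it always does, by Corollary \ref{corA1}.

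\subsection{Step 2: Gauge transformations supported in a ball}

Each $\xi\in\pi_8(\Ga)$ defines an element of $\tilde\G_Q$ equal to 1 outside a ball. By Definition \ref{defep}(ii), its monodromy is $\Ad_*\xi\in\pi_8(\mathrm O)=\Z_2$. So (e) follows from the next lemma, which was obtained by physical arguments in \cite{GHOTY}.

\begin{lem}\label{lemball}
The map $\Ad_*:\pi_8(\Ga)\to\Z_2$ is zero in types $D_r$, $E_r$ and $G_2$. It is nonzero in types $B_r$ with $r\ge3$, and $F_4$.
\end{lem}

\begin{proof}
Let $s:\pi_8(\Spin(n))\to\pi_8(\mathrm O)$ be stabilization, an isomorphism for $n\ge10$. We first find $\xi_0\in\pi_8(\Spin(6))$ with $s(\xi_0)=1$. As $\pi_7(\SU(3))=0$, some $\xi_0\in\pi_8(\SU(4))=\pi_8(\Spin(6))$ projects to $\eta\in\pi_8(S^7)$. It defines a complex bundle $E$ of rank 4 and a real bundle $V$ of rank 6 on $S^9$.

Take a generic section of $E$ which is constant and nonzero on one hemisphere. Its zero set is a framed 1-manifold representing $\eta$. So the $KO$-Euler class of the spin bundle $E_\R$ has nonzero Gysin image in $KO^{-1}(*)$. By \cite{ABS} this Euler class is the difference of the half-spin bundles, which are $\R^2\oplus V$ and $E_\R$. Since $\widetilde K^0(S^9)=0$, the bundle $E_\R$ is stably trivial. So $V$ is not, and $s(\xi_0)=1$.

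As $\mathfrak{so}(n+1)=\mathfrak{so}(n)\oplus\R^n$, the homomorphism $\Ad_*+ns$ on $\pi_8(\Spin(n))$ commutes with stabilization. It vanishes for $n=6$, by Proposition \ref{propU} on $S^8$. Since $\xi_0$ generates the stable group, $\Ad_*=ns$ for all $n$. This settles types $B$ and $D$.

For $G_2$, the splitting $\mathfrak{so}(7)=\mathfrak g_2\oplus\R^7$ gives $\Ad_*=7s-s=0$. For $F_4$, we have $\mathfrak f_4=\mathfrak{so}(9)\oplus\R^{16}$, and $\R^{16}$ restricts to a complex representation of $\Spin(6)$. So $\Ad_*\xi_0=1$. Finally, $\pi_8(E_r)=0$.
\end{proof}

\subsection{Step 3: The monodromy formula}

In Steps 3 and 4, $\Ga$ is one of the groups in \eqref{table}. Let $B=B(\Ga/\Pi)$, and let $M\to B$ be the bundle with fibre $\Ga$ associated to conjugation. Regard $B\subset M$ as the identity section. A pair $(Q,g)$ with $g\in\tilde\G_Q$ is classified by a map $X\to M$. Define $\al(g)\in H^3(X,\Z)$ to be the pullback of a generator $\iota$ of $H^3(M,B;\Z)\cong H^3(\Ga,\Z)=\Z$. It is the primary obstruction to deforming $g$ to 1, and so is additive in $g$.

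\begin{prop}\label{propG}
For all $g\in\tilde\G_Q$ we have $\ep_Q(g)=q_Q(\al(g))$.
\end{prop}

Two ideas in the proof come from \cite{JTU,JoUp}: testing on spin bordism classes, and restricting to subgroups whose Lie algebra has a complex complement. For the second, let $I$ be a set of simple roots, and $\Ga_I$ the subgroup generated by the corresponding copies of $\SU(2)$. It is the derived group of the centralizer of a torus. So as representations of $\Ga_I$,
\begin{equation}\label{levi}
\mathrm{Lie}(\Ga)=\mathrm{Lie}(\Ga_I)\oplus(\text{trivial})\oplus(\text{complex}).
\end{equation}

\begin{proof}
The difference $d=\ep_Q(g)-q_Q(\al(g))$ is a spin bordism invariant which vanishes when $g=1$. So it defines a homomorphism $d:\Om_8^\Spin(M,B)\to\Z_2$. We show that $d$ vanishes on a set of generators.
\smallskip

\noindent\emph{Trivial bundles.} Let $Q$ be trivial, so that $g$ is a map $X\to\Ga$. In type $A$, $d=0$ by Proposition \ref{propU}. In the other types, as $\Ga$ is 2-connected and $X$ is spin, we may make $X$ 2-connected by surgery. Then $H^6(X)$ and $H^7(X)$ vanish for all coefficients.

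Choose $\SU(3)\subset\Ga$ generating $\pi_3(\Ga)$, such that the complement of its Lie algebra is a sum of trivial and complex representations. This exists by \eqref{levi} in types $D$ and $E$, and by $\mathfrak g_2=\mathfrak{su}(3)\oplus\C^3$ for $G_2$. By \eqref{table} there is no obstruction to finding $g':X\to\SU(3)$ with $\al(g')=\al(g)$, and Proposition \ref{propU} gives $\ep_Q(g')=q(\al(g))$. Also $H^k(X,\pi_k(\Ga))=0$ for $4\le k\le7$, so $g(g')^{-1}$ is homotopic to a map supported in a ball. By Lemma \ref{lemball}, $\ep_Q(g)=\ep_Q(g')$. Hence $d=0$.
\smallskip

\noindent\emph{An exact sequence.} We have $H_3(\Ga,\Z)=\Z$ and $H_4(\Ga,\Z)=H_6(\Ga,\Z)=0$. The group $H_5(\Ga,\Z)$ is $\Z$ in type $A$ and $\Z_2$ otherwise, and $\Sq^2:H^3(\Ga,\Z_2)\to H^5(\Ga,\Z_2)$ is an isomorphism. So in the Atiyah--Hirzebruch spectral sequence for $\tilde\Om_*^\Spin(\Ga)$, the differential $E^2_{5,0}\to E^2_{3,1}$ is onto and $E^2_{5,1}\to E^2_{3,2}$ is an isomorphism. Therefore
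\[
\tilde\Om_3^\Spin(\Ga)=\Z,\qquad\tilde\Om_4^\Spin(\Ga)=\tilde\Om_6^\Spin(\Ga)=0,\qquad\tilde\Om_5^\Spin(\Ga)=\Z\text{ or }0.
\]
As $\pi_1(B)=\pi_3(B)=0$, the Hurewicz theorem gives $H_1(B,\Z)=H_3(B,\Z)=0$. So in the spectral sequence $H_i(B,\tilde\Om_j^\Spin(\Ga))\Rightarrow\Om_{i+j}^\Spin(M,B)$, the only terms of total degree 8 have $(i,j)=(0,8)$ or $(5,3)$.

Moreover $H_5(B,\Z)$ injects into $H_5(K(\Pi,2),\Z)$. This follows from the Serre spectral sequence of $B\Ga\to B\to K(\Pi,2)$, because $B\Ga$ is 3-connected and $H_5(B\Ga,\Z)$, a quotient of $\pi_4(\Ga)$, is zero. We obtain an exact sequence
\begin{equation}\label{exact}
\tilde\Om_8^\Spin(\Ga)\longrightarrow\Om_8^\Spin(M,B)\xrightarrow{\ e\ }H_5(K(\Pi,2),\Z).
\end{equation}
The edge map $e$ sends $(X,Q,g)$ to $\pm w(Q)_*(\al(g)\cap[X])$. We have shown that $d$ vanishes on the image of the first map.
\smallskip

\noindent\emph{Generators of $H_5(K(\Pi,2),\Z)$.} By \cite{EiMa} this group is $0$ for $\Pi$ cyclic of odd order, and $\Z_2$ for $\Pi$ cyclic of even order. For $\Pi=\Z_2^2$ it is $\Z_2^3$, by the K\"unneth theorem.

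Let $Y=\SU(3)/\SO(3)$ be the Wu manifold, and $V\to Y$ the rank 3 bundle associated to $\SU(3)\to Y$. The ring $H^*(Y,\Z_2)$ has basis $1,w_2,w_3,w_2w_3$, where $w_i=w_i(Y)=w_i(V)$, with $\Sq^1w_2=w_3$ and $\Sq^2w_3=w_2w_3$. Each $z\in\Pi$ of order 2 gives a class $z_*w_2\in H^2(Y,\Pi)$, and hence an element $y_z\in H_5(K(\Pi,2),\Z)$.

If $\Pi$ is cyclic, then $\theta$ evaluates on $y_z$ to $\int_Y\Sq^2w_3=1$. If $\Pi=\Z_2^2$ and $z=(z_1,z_2)$, the three monomials in $\theta$ evaluate to $z_1$, $z_2$ and $z_1z_2$. In all cases the $y_z$ form a basis, and $\langle\theta,y_z\rangle=1$.
\smallskip

\noindent\emph{Test manifolds.} It remains to lift each $y_z$ through $e$ to a class with $d=0$. As $\Pi\ne0$, the group $\Ga$ is simply-laced. Let $\phi_i:\SU(2)\to\Ga$ correspond to the simple roots. Since $z^2=1$, we have $z=\prod_{i\in I}\phi_i(-1)$ for some set $I$ of nodes of the Dynkin diagram. Since $z$ is central, each node has an even number of neighbours in $I$. A forest with all degrees even has no edges, so no two nodes of $I$ are adjacent. Thus $\Ga_I=\SU(2)^I$, and $\phi=\prod_{i\in I}\phi_i$ is a homomorphism with $\phi(-1)=z$. It induces $\SO(3)\to\Ga/\Pi$.

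Let $X'=\SU(3)\times_{\SO(3)}\SU(2)$, the sphere bundle of $\R\oplus V\to Y$. It is spin, as $w_2(V)=w_2(Y)$. Pull the $\SO(3)$-bundle back to $X'$, and let $\tau$ be the tautological section of its bundle of groups $\SU(2)$. Let $Q'$ be the induced $\Ga/\Pi$-bundle, so that $w(Q')=z_*w_2$. Fix $i\in I$, and put $g'=\phi_i(\tau)\in\tilde\G_{Q'}$.

As $\phi_i$ generates $\pi_3(\Ga)$, the class $\pm\al(g')$ is dual to the section $\{\tau=-1\}\cong Y$, which has normal bundle $V$. So $e(X',Q',g')=y_z$, and
\[
\textstyle q_{Q'}(\al(g'))=\int_Yw_3(V)w_2(V)+\langle\theta,y_z\rangle=1+1=0.
\]
On the other hand $\ep_{Q'}(g')=0$, by \eqref{levi} and Corollary \ref{corA1}. So $d$ vanishes on these classes too, and $d\equiv0$ by \eqref{exact}.
\end{proof}

The number $w_2w_3$ plays a similar role in the `new $\SU(2)$ anomaly' of Wang, Wen and Witten \cite{WWW}.

\subsection{Step 4: The possible classes $\al(g)$}

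\begin{lem}\label{lemreal}
Let $\al\in H^3(X,\Z)$.

{\bf(a)} In types $D_r$, $E_r$ and $G_2$, either $\al$ or $3\al$ equals $\al(g)$ for some $g\in\tilde\G_Q$.

{\bf(b)} In type $A_r$, $r\ge2$, every $\al=\al(g)$ satisfies $\al^2=h(Q)\al$. Conversely, suppose $\al^2=h(Q)\al$, and that $r\ge3$ or $H^1(X,\Z_2)=0$. Then $\al$ or $3\al$ equals $\al(g)$ for some $g\in\tilde\G_Q$.
\end{lem}

\begin{proof}
For (a) we must lift $(Q,\al):X\to B\times K(\Z,3)$ to $M$. The obstructions lie in $H^{k+1}(X,\pi_k(\Ga))$ for $4\le k\le7$. By \eqref{table} there are none in type $E$.

In type $D$ there is one, pulled back from a class $\kappa\in H^8(B\times K(\Z,3),\pi_7(\Ga))$. The identity section shows that $\kappa$ vanishes on $B\times\{*\}$. As $H^5(B,\Q)=0$, it follows that $\kappa$ is torsion. Its pullback to the torsion-free group $H^8(X,\pi_7(\Ga))$ is therefore zero.

For $G_2$ we obtain a section with class $\al$ over the 6-skeleton. Obstruction cochains add under pointwise multiplication of sections. As $\pi_6(G_2)=\Z_3$ and $\pi_7(G_2)=0$, the cube of this section extends over $X$.

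For (b), put $m=r+1$. Let $\mathcal U\simeq\U$ be the group of unitary operators on $\C^m\otimes\ell^2$ which differ from 1 by a compact operator. Homotopy classes of sections of $Q\times_{\PU(m)}\mathcal U$ form the twisted K-group $K^{-1}_h(X)$, where $h=h(Q)$. In its Atiyah--Hirzebruch spectral sequence $d_3=\Sq^3_\Z\pm h$, by Atiyah and Segal \cite[\S4]{AtSe}. Tensoring with the rank $m$ twisted vector bundle of $Q$ maps the untwisted spectral sequence to this one, and is multiplication by $m$ on $E_2$. So all differentials are again torsion, and none hits $H^8(X,\Z)$. As $2\al^2=0$, the class $\al$ is thus a permanent cycle if and only if $\al^2=h\al$.

The equivariant inclusion $\SU(m)\subset\mathcal U$ shows that each $\al(g)$ is a permanent cycle. Conversely, a permanent cycle $\al$ is the class of a section equal to 1 on the 2-skeleton. Lift this to the fibrewise universal cover $\tilde{\mathcal U}$, keeping it equal to 1 there. As $\SU(m)\to\tilde{\mathcal U}$ is $2m$-connected, the lift deforms into $Q\times_{\PU(m)}\SU(m)$ over the $2m$-skeleton. For $m\ge4$ this finishes the proof.

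For $m=3$ the next obstruction lies in $H^7(X,\Z_6)$, which is killed by 3 when $H^1(X,\Z_2)=0$. Since $\pi_7(\SU(3))=0$, taking the cube realizes $3\al$.
\end{proof}

As $q_Q(3\al)=q_Q(\al)$, Proposition \ref{propG} and Lemma \ref{lemreal} prove Theorem \ref{thmB}(b),(c). In the exceptional case of (b), $G$ is simply-connected and $\tilde\G_Q$ is the gauge group of an $\SU(3)$-bundle, so Theorem \ref{thmA}(b) applies.

\subsection{Step 5: The symplectic groups}

Let $\Ga=\Sp(r)$ with $r\ge2$, and let $Z$ be a $Q$-adapted 5-fold. Identify a neighbourhood of $Z$ with the unit disc bundle of $\nu=\mathfrak{sp}(S)$, and extend the reduction of $Q$ over it. Define $g_Z\in\tilde\G_Q$ by
\[
g_Z(v)=(-\exp(\pi v),1)\in\Sp(S)\times\Sp(W)
\]
on the disc bundle, and $g_Z=1$ elsewhere. Theorem \ref{thmB}(d) is a consequence of the next proposition. Its proof stratifies the group by the $-1$-eigenspace, as in Miller \cite{Mill} and, for $\SU(4)$, in \cite[\S2.3]{CGJ}.

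\begin{prop}
Every $g\in\tilde\G_Q$ is homotopic to some $g_Z$. For every $Q$-adapted $5$-fold $Z$ we have $\ep_Q(g_Z)=\ind_2(Z)$.
\end{prop}

\begin{proof}
The elements of $\Sp(r)$ whose $-1$-eigenspace has quaternionic dimension $k$ form a conjugation-invariant submanifold $Y_k$. Its codimension is $\dim\Sp(k)=3,10,\ldots$ for $k=1,2,\ldots$. Perturb $g$ to be transverse to all $Y_k$. It then misses $Y_k$ for $k\ge2$, and $Z=g^{-1}(Y_1)$ is a compact 5-manifold.

Near $Z$, the eigenvalues close to $-1$ pick out a quaternionic line $S$, and so a reduction of $Q$. There $g|_S=-\exp(v)$, where the section $v$ of $\mathfrak{sp}(S)$ cuts out $Z$ transversely. This makes $Z$ adapted. For small $\delta>0$, the set $\{|v|\le\delta\}$ is a tubular neighbourhood with fibre coordinate $v$, and $g$ has no other eigenvalues within angle $\delta$ of $-1$ anywhere on $X$.

Define $f:\U(1)\to\U(1)$ by $f(-e^{is})=-e^{i\pi s/\delta}$ for $|s|\le\delta$, and $f=1$ elsewhere. It is homotopic to the identity through maps commuting with complex conjugation. Applied to eigenvalues, such maps preserve $\Sp(r)\subset\U(2r)$ and commute with its inner automorphisms. So $g$ is homotopic to $f(g)=g_Z$.

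To compute $\ep_Q(g_Z)$, by locality we may replace $X$ by the double of the disc bundle of $\nu$. Then there is a global splitting
\[
\Ad(Q)=\mathfrak{sp}(S)\oplus\mathfrak{sp}(W)\oplus(S\otimes_\H W).
\]
The first summand contributes 0 by Corollary \ref{corA1}, and $g_Z$ acts trivially on the second.

For the third, put $N=\nu\oplus\R=\mathrm{End}_\H(S)$. The map $v\mapsto-\exp(\pi v)$ identifies each disc of $\nu$, modulo its boundary, with the unit sphere of $N$. So up to sign, $[S\otimes_\H W,g_Z]$ in $KO^{-1}_{\rm cs}(\nu)=KO^0_{\rm cs}(N)$ is the class of the endomorphism $n\otimes1$ of $S\otimes_\H W$ at $n\in N$. Its Gysin image is the topological index of its product with the Dirac symbol of the 9-manifold $N$.

Regroup this product by pairing $W$ with the spinors $\Delta_Z$ of the base, and $S$ with the spinors of the fibre. Both new factors are globally defined. The first is the symbol $\sigma$ of the operator in Definition \ref{defZ}. As $n:S\to S$ is Clifford multiplication for the fibre, the second is the product of two copies of the spinor complex of \cite{ABS}, that is, the Koszul complex of $N\otimes\C$. So the product is $\pm i_!(\sigma)$, where $i:Z\to N$ is the zero section. The topological index is invariant under $i_!$, and that of $\sigma$ is $\ind_2(Z)$, by \cite[I, V]{AtSi}.
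\end{proof}

This completes the proof of Theorem \ref{thmB}.

\end{document}
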